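\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\DeclareMathOperator*{\essmax}{ess.\!max}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Converse comparison for BSVIEs: a test position, time-consistency, and the role of normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the converse comparison theorem of Di Nunno and Rosazza Gianin for backward stochastic Volterra integral equations (BSVIEs). We evaluate one explicit position, whose volatility equals a fixed vector where the two drivers are in the wrong order and vanishes elsewhere. No limit representation of the driver and no stopping time is needed, and normalization is relaxed to equality of the two drivers at zero. The part of the theorem stated without normalization is false as printed: we give a counterexample and prove two corrected forms. The method also characterizes time-consistency without convex duality, and it gives a short proof of a recent theorem of Shi, Fan, and Jiang.
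\end{abstract}

\section{Introduction}

When risk is assessed through a backward equation, the model is specified by a driver, which acts as an instantaneous charge for volatility. What is reported, instead, is a capital requirement for a whole period. If one model always asks for more capital than another, must its instantaneous charge be larger? This is the {\it converse comparison} problem. It also underlies time-consistency, where an evaluation in two steps is compared with an evaluation in one.

Di Nunno and Rosazza Gianin~\cite{DR} study this question for the fully-dynamic risk measures of~\cite{BD} that are generated by BSVIEs. Their Converse Comparison Theorem, \cite[Theorem 23]{DR}, is the subject of this paper. Its part b) states that two normalized drivers are ordered as soon as the solutions of the BSVIEs are ordered for all terminal values. Its part a) is an intermediate statement on the associated backward stochastic differential equations (BSDEs).

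For BSDEs the problem goes back to Chen~\cite{chen}, who treated equalities, see also Jiang~\cite{jiang04}. Briand et al.~\cite{BCHMP} treated inequalities by recovering the driver as a limit of solutions on shrinking intervals, and Jiang~\cite{jiang08} removed continuity in time from this representation through an $L^p$ version of Lebesgue's differentiation theorem. The proof in~\cite{DR} first propagates the ordering from the evaluation time to all later times, using locality, recursivity, and strict monotonicity, and then invokes these results. A second approach, by forward equations and stopping times, is due to Coquet et al.~\cite{CHMP} for drivers continuous in time. Recently Shi et al.~\cite{SFJ} combined a limit representation with stopping times to cover all normalized Lipschitz drivers.

All these converse comparison arguments search for a time interval on which a violation of the ordering can be observed. We show that this search is unnecessary. Given the evaluation time $t$ and a vector $z$, let $A$ be the set of all $(\omega,v)$ where $g^1(t,v,z)>g^2(t,v,z)$, however irregular it may be, and take the terminal value
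\begin{equation}\label{eq:intro}
\int_t^T z1_A\,dB_v-\int_t^T g^1(t,v,z1_A)\,dv .
\end{equation}
Along this position the first driver charges strictly more on $A$, and the two drivers agree outside $A$. So the solutions can be ordered only if $A$ is a null set. The one tool needed is the classical formula behind strict monotonicity, see El Karoui et al.~\cite{EKPQ}, and we include its proof. Producing a terminal value by running the equation forward is also a known idea, see e.g.~\cite{CHMP,SFJ}. Our contribution is the choice of the volatility $z1_A$, of which we know no earlier use in this problem.

Some care with {\it normalization} is necessary. Part a) of \cite[Theorem 23]{DR} is printed with a single horizon and no condition on the drivers at $z=0$, and in that form it is false (Example~\ref{ex:a}). Of the two results quoted for it, the one in~\cite{BCHMP} assumes normalization and the one in~\cite{jiang08} lets the horizon vary. We prove part a) under either of these additions. Part b) is proved in full, under a weaker assumption.

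After fixing the framework in Section~\ref{sec:frame}, we deal with BSDEs in Section~\ref{sec:bsde} and with BSVIEs in Section~\ref{sec:bsvie}. The whole proof of part b) consists of Proposition~\ref{prop:formula} and Theorem~\ref{thm:bsde}, read in Volterra notation in Theorem~\ref{thm:main}. The remaining results concern drivers that are not normalized or depend on $y$, the dual representation, and time-consistency.

\section{Fully-dynamic risk measures and backward equations}\label{sec:frame}

Let $B$ be a $d$-dimensional Brownian motion on $(\Omega,\F,P)$, with augmented filtration $(\F_t)_{t\in[0,T]}$. A {\it driver} on $[t,u]\subseteq[0,T]$ is a map $f:\Omega\times[t,u]\times\R\times\R^d\to\R$ such that
\begin{itemize}
\item $f(\cdot,y,z)$ is progressively measurable for all $y,z$;
\item $|f(v,y,z)-f(v,y',z')|\le C(|y-y'|+|z-z'|)$ for a constant $C>0$;
\item $E\big[(\int_t^u|f(v,0,0)|\,dv)^2\big]<\infty$.
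\end{itemize}
For $\xi\in L^2(\F_u)$, the BSDE
\begin{equation}\label{eq:bsde}
Y_r=\xi+\int_r^u f(v,Y_v,Z_v)\,dv-\int_r^u Z_v\,dB_v,\qquad r\in[t,u],
\end{equation}
has a unique progressively measurable solution with $Y$ continuous and $E[\sup_r|Y_r|^2+\int_t^u|Z_v|^2dv]<\infty$. This is the theorem of Pardoux and Peng~\cite{PP} when $f(\cdot,0,0)$ is square integrable, and the general case reduces to it by adding $\int_t^rf(v,0,0)\,dv$ to $Y_r$. We take no other result on backward equations for granted. We write $\Ev^f_{ru}(\xi)\triangleq Y_r$.

An inequality $f^1\le f^2$ between drivers means that, outside one $dP\times dv$-null set, it holds for all $(y,z)$. This is the only possible meaning in a converse comparison theorem, since changing a driver on a null set does not affect~\eqref{eq:bsde}. For drivers continuous in $v$ and $t<u$, it gives the inequality for all $(v,y,z)$, $P$-a.s. By Lipschitz continuity and density of the rationals, it suffices to prove the inequality a.e.\ for each fixed $(y,z)$.

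\begin{definition}
Let $f_{tu}$ be a driver on $[t,u]$ independent of $y$, for each $t\le u$. The \emph{fully-dynamic risk measure} generated by these drivers is
\[
\rho_{tu}(X)\triangleq\Ev^{f_{tu}}_{tu}(-X),\qquad X\in L^2(\F_u).
\]
It is \emph{sub time-consistent} if $\rho_{st}(-\rho_{tu}(X))\le\rho_{su}(X)$ for all $s\le t\le u$ and $X\in L^2(\F_u)$, and \emph{strongly time-consistent} if equality always holds.
\end{definition}

We assume convexity only in Proposition~\ref{prop:dual}. The next formula is the usual linearization, as in El Karoui et al.~\cite{EKPQ}.

\begin{proposition}\label{prop:formula}
For $i=1,2$, let $(Y^i,Z^i)$ solve~\eqref{eq:bsde} with data $(f^i,\xi^i)$, and set $\delta_v\triangleq(f^1-f^2)(v,Y^1_v,Z^1_v)$. Then
\begin{equation}\label{eq:formula}
Y^1_t-Y^2_t=E\Big[\Gamma_u(\xi^1-\xi^2)+\int_t^u\Gamma_v\delta_v\,dv\,\Big|\,\F_t\Big],
\end{equation}
where $\Gamma>0$ solves $d\Gamma_v=\Gamma_v(a_v\,dv+b_v\,dB_v)$, $\Gamma_t=1$, for some processes with $|a|,|b|\le C$. If $f^2$ is independent of $y$, then $a=0$.
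\end{proposition}

\begin{proof}
Put $\bar Y=Y^1-Y^2$, $\bar Z=Z^1-Z^2$ and, with $0/0=0$,
\[
a_v=\frac{f^2(v,Y^1_v,Z^1_v)-f^2(v,Y^2_v,Z^1_v)}{\bar Y_v},\qquad
b_v=\frac{f^2(v,Y^2_v,Z^1_v)-f^2(v,Y^2_v,Z^2_v)}{|\bar Z_v|^2}\,\bar Z_v .
\]
Then $d\bar Y=-(a\bar Y+b\cdot\bar Z+\delta)\,dv+\bar Z\,dB$, and the product rule gives
\[
d(\Gamma\bar Y)=-\Gamma\delta\,dv+\Gamma(\bar Z+\bar Yb)\,dB .
\]
As $a,b$ are bounded, $\sup_v\Gamma_v\in L^2$. Hence the stochastic integral is a martingale, by the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities. Integrate over $[t,u]$ and condition on $\F_t$.
\end{proof}

\begin{remark}
Formula~\eqref{eq:formula} contains the comparison theorem: $f^1\le f^2$ and $\xi^1\le\xi^2$ give $Y^1\le Y^2$. The Horizon Comparison Theorem \cite[Theorem 17]{DR} is the case in which $f^1$ is extended by zero beyond an earlier horizon, and the first solution is continued there as $(\xi^1,0)$.
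\end{remark}

\section{Converse comparison for BSDEs}\label{sec:bsde}

Except in Section~\ref{sec:y}, drivers are from now on independent of $y$. To a bounded progressively measurable $\R^d$-valued process $Z$ we associate the {\it test position}
\begin{equation}\label{eq:test}
\xi^f_{tu}(Z)\triangleq\int_t^uZ_v\,dB_v-\int_t^uf(v,Z_v)\,dv\ \in L^2(\F_u).
\end{equation}
The pair $(\xi^f_{tr}(Z),Z_r)_{r\in[t,u]}$ satisfies~\eqref{eq:bsde} with this terminal value. Thus we may prescribe the $Z$-component of the solution.

\subsection{A single time horizon}

\begin{theorem}\label{thm:bsde}
Let $f^1,f^2$ be drivers on $[t,u]$ with $f^1(\cdot,0)=f^2(\cdot,0)$. If $\Ev^{f^1}_{tu}(\xi)\le\Ev^{f^2}_{tu}(\xi)$ for all $\xi\in L^2(\F_u)$, then $f^1\le f^2$.
\end{theorem}

\begin{proof}
Fix $z\in\R^d$, let $A\triangleq\{(\omega,v):f^1(v,z)>f^2(v,z)\}$, and use the terminal value $\xi\triangleq\xi^{f^1}_{tu}(z1_A)$ in both equations. Then $Z^1=z1_A$. Since the drivers agree at zero, $\delta_v=(f^1(v,z)-f^2(v,z))^+$, and~\eqref{eq:formula} gives
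\[
0\ \ge\ \Ev^{f^1}_{tu}(\xi)-\Ev^{f^2}_{tu}(\xi)
=E\Big[\int_t^u\Gamma_v\big(f^1(v,z)-f^2(v,z)\big)^+dv\,\Big|\,\F_t\Big].
\]
As $\Gamma>0$, the set $A$ is null.
\end{proof}

\subsection{Varying time horizons}

The condition at zero can be dropped if the ordering is known on every subinterval. This is usually deduced from the representation in Jiang~\cite[Lemma 2.1]{jiang08}. Here is a direct proof, which is not needed for part b) of the main theorem.

\begin{proposition}\label{prop:horizons}
Let $f^1,f^2$ be drivers on $[t,T]$. If $\Ev^{f^1}_{ru}(\xi)\le\Ev^{f^2}_{ru}(\xi)$ for all $t\le r\le u\le T$ and $\xi\in L^2(\F_u)$, then $f^1\le f^2$.
\end{proposition}

\begin{proof}
Fix $z\in\R^d$, $r<u$, and $F\in\F_r$, and put $\delta_v=(f^1-f^2)(v,z)$. Divide $[r,u]$ into $n$ intervals $I_k$ of length $h=(u-r)/n$, and let $D_k=\int_{I_k}\delta_v\,dv$. Apply Proposition~\ref{prop:formula} on $I_k$ to the test position of $f^1$ with $Z\equiv z$. Since $a=0$, the process $\Gamma$ is a martingale, and its final value $G_k$ satisfies $E[(1-G_k)^2]\le e^{C^2h}-1$. By the hypothesis, $E[1_FG_kD_k]=E[1_F\int_{I_k}\Gamma_v\delta_v\,dv]\le0$. Therefore
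\[
E\Big[1_F\int_r^u\delta_v\,dv\Big]\le\sum_kE[1_F(1-G_k)D_k]
\le\big(n(e^{C^2h}-1)\big)^{1/2}\Big(E\sum_kD_k^2\Big)^{1/2}.
\]
As $n\to\infty$ the first factor stays bounded. The second tends to zero by dominated convergence, because $\sum_kD_k^2\le\max_k|D_k|\int_r^u|\delta_v|\,dv\le(\int_r^u|\delta_v|\,dv)^2$ and $\max_k|D_k|\to0$ a.s.

So the finite signed measure $\delta\,dP\times dv$ is nonpositive on the sets $F\times(r,u]$. Their finite disjoint unions form an algebra generating the predictable $\sigma$-field on $\Omega\times(t,T]$, hence the measure is nonpositive on that $\sigma$-field. Being progressively measurable, $\delta$ agrees a.e.\ with a predictable process. Thus $\delta\le0$ a.e.
\end{proof}

\subsection{Beyond cash-invariance: drivers depending on $y$}\label{sec:y}

The argument of Theorem~\ref{thm:bsde} extends to drivers depending on $y$ at the cost of one exit time. For $t=0$, the next statement is the converse comparison theorem of Shi et al.~\cite{SFJ}.

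\begin{proposition}
Let $f^1,f^2$ be drivers on $[t,u]$ with $f^i(v,y,0)=0$ for all $v,y$. If $\Ev^{f^1}_{tu}(\xi)\le\Ev^{f^2}_{tu}(\xi)$ for all bounded $\F_u$-measurable $\xi$, then $f^1\le f^2$.
\end{proposition}

\begin{proof}
Fix $y,z$ and $\varepsilon>0$, and let $A\triangleq\{(\omega,v):(f^1-f^2)(v,y,z)>2C\varepsilon\}$, where $C$ is a common Lipschitz constant. Solve the forward equation
\[
dU_v=-f^1(v,U_v,z1_A)\,dv+z1_A\,dB_v,\qquad U_t=y,
\]
and set $\tau\triangleq\inf\{v\ge t:|U_v-y|\ge\varepsilon\}\wedge u$ and $A'\triangleq A\cap\{v\le\tau\}$. By normalization, $(U_{\cdot\wedge\tau},z1_{A'})$ solves~\eqref{eq:bsde} with driver $f^1$ and the bounded terminal value $U_\tau$. Along this solution, $\delta>0$ on $A'$ by the Lipschitz condition, and $\delta=0$ elsewhere. By~\eqref{eq:formula} and the hypothesis, $A'$ is null. But then $U_\tau=y$, which forces $\tau=u$, so $A$ is null. Let $\varepsilon\downarrow0$ along a sequence.
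\end{proof}

\section{Converse comparison for BSVIEs}\label{sec:bsvie}

\subsection{The case of a single BSVIE}

As in~\cite{DR}, consider the equation
\begin{equation}\label{eq:bsvie}
Y_t=\xi_t+\int_t^Tg(t,v,Z(t,v))\,dv-\int_t^TZ(t,v)\,dB_v,
\end{equation}
with $\xi_t\in L^2(\F_T)$. Here $Y_t$ is $\F_t$-measurable and $Z(t,\cdot)$ is progressively measurable and square integrable. We work with one value of $t$ at a time, and only require that $g(t,\cdot)\triangleq g(t,\cdot,\cdot)$ be a driver on $[t,T]$. The integrability this asks for is automatic when $g$ is {\it normalized}, that is, when $g(t,v,0)=0$.

For fixed $t$, equation~\eqref{eq:bsvie} says exactly that the process
\[
\eta(r;t,\xi_t)\triangleq Y_t-\int_t^rg(t,v,Z(t,v))\,dv+\int_t^rZ(t,v)\,dB_v,\qquad r\in[t,T],
\]
together with $Z(t,\cdot)$, solves the BSDE with data $(g(t,\cdot),\xi_t)$. This is the parameterized family of Yong~\cite{yong} used in~\cite{DR}. Writing $Y^X$ for the solution with $\xi_t=X$, we have
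\begin{equation}\label{eq:link}
\eta(r;t,\xi)=\Ev^{g(t,\cdot)}_{rT}(\xi),\qquad Y^X_t=\Ev^{g(t,\cdot)}_{tT}(X).
\end{equation}

\begin{theorem}[Converse Comparison Theorem for BSVIEs]\label{thm:main}
Let $Y^i$ and $\eta^i$ correspond to $g^i$, $i=1,2$, and fix $t\in[0,T]$. Each of the following conditions implies $g^1(t,\cdot)\le g^2(t,\cdot)$ on $[t,T]$.

\smallskip\noindent
a) $\eta^1(r;t,\xi)\le\eta^2(r;t,\xi)$ for all $r\in[t,T]$ and $\xi\in L^2(\F_T)$, and either
\begin{itemize}
\item[(i)] $g^1(t,\cdot,0)=g^2(t,\cdot,0)$, or
\item[(ii)] the same ordering holds with any horizon $u\in[t,T]$ in place of $T$.
\end{itemize}

\noindent
b) $Y^{1,X}_t\le Y^{2,X}_t$ for all $X\in L^2(\F_T)$, and $g^1(t,\cdot,0)=g^2(t,\cdot,0)$.
\end{theorem}

\begin{proof}
Take $f^i=g^i(t,\cdot)$ and use~\eqref{eq:link}. Then b) is Theorem~\ref{thm:bsde}, a)(i) follows from b) by choosing $r=t$, and a)(ii) is Proposition~\ref{prop:horizons}.
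\end{proof}

Applying b) at every $t$ to normalized drivers gives \cite[Theorem 23 b)]{DR}, and the only terminal values used are those in~\eqref{eq:intro}. In \cite[Theorem 23 a)]{DR} neither (i) nor (ii) is assumed. The following example shows that some addition is necessary. Shi et al.~\cite{SFJ} use drivers of the same kind to show the need for normalization when BSDEs are compared at time zero.

\begin{example}\label{ex:a}
Let $g^1(t,v,z)=T-2v$ and $g^2=0$. For all $t\le r\le T$ and $\xi\in L^2(\F_T)$,
\[
\eta^1(r;t,\xi)=E[\xi|\F_r]-r(T-r)\le E[\xi|\F_r]=\eta^2(r;t,\xi).
\]
Nevertheless $g^1>g^2$ whenever $v<T/2$.
\end{example}

For completeness we also prove the dual representation \cite[Theorem 21]{DR}, which is not used elsewhere in this paper. The argument is that of Barrieu and El Karoui~\cite{BE} and of~\cite{DR}, with the optimal scenario written explicitly as the classical Steiner point of a subdifferential. For a bounded progressively measurable $q$, define $Q_q$ by
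\[
\frac{dQ_q}{dP}\triangleq\exp\Big\{\int_t^uq_v\,dB_v-\frac12\int_t^u|q_v|^2dv\Big\}.
\]

\begin{proposition}[Dual representation]\label{prop:dual}
Let $f=g(t,\cdot)$ be convex in $z$, with conjugate $f^*(v,q)\triangleq\sup_z\{q\cdot z-f(v,z)\}$. For $u\in[t,T]$ and $X\in L^2(\F_u)$,
\[
\Ev^f_{tu}(-X)=\essmax_{|q|\le C}\;E_{Q_q}\Big[-X-\int_t^uf^*(v,q_v)\,dv\,\Big|\,\F_t\Big].
\]
\end{proposition}

\begin{proof}
The expectations are defined in $[-\infty,\infty)$, as $f^*\ge-f(\cdot,0)$ and $dQ_q/dP\in L^2$. Let $(Y,Z)$ solve~\eqref{eq:bsde} with $\xi=-X$. By Girsanov's theorem and $E_{Q_q}[(\int_t^u|Z_v|^2dv)^{1/2}]<\infty$, the integral $\int Z_v\,(dB_v-q_v\,dv)$ is a $Q_q$-martingale. Hence
\[
Y_t=E_{Q_q}\Big[-X-\int_t^u\big(q_v\cdot Z_v-f(v,Z_v)\big)dv\,\Big|\,\F_t\Big].
\]
The integrand is at most $f^*(v,q_v)$, with equality when $q_v\in K_v\triangleq\partial_zf(v,Z_v)$. This compact convex set lies in the ball of radius $C$ and has support function $p_v(x)=\lim_nn(f(v,Z_v+x/n)-f(v,Z_v))$. With $\mu$ the standard Gaussian law on $\R^d$, take
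\[
q_v\triangleq\int x\,p_v(x)\,\mu(dx)=\int\nabla p_v(x)\,\mu(dx),
\]
where the equality is integration by parts. The first expression is progressively measurable. The second belongs to $K_v$, because $\nabla p_v(x)\in K_v$ for a.e.\ $x$.
\end{proof}

Equivalent measures with a general kernel $q$ add nothing to this maximum. Indeed $f^*(v,q)=+\infty$ for $|q|>C$, so $q=q1_{\{|q|\le C\}}$ a.e.\ on the $\F_t$-event where the conditional penalty is finite.

\subsection{Time-consistency and families of BSVIEs}

Now let the Volterra driver depend on the horizon, so that $\rho_{tu}$ is generated by $f_{tu}=g_u(t,\cdot)$. A single BSVIE is the case with no dependence on $u$, and a family of BSDEs is the case with no dependence on $t$. The two monotonicity conditions of~\cite{DR} read
\begin{equation}\label{eq:mono}
g_t(s,\cdot)\le g_u(s,\cdot)\ \text{ on }[s,t],\qquad
g_u(t,\cdot)\le g_u(s,\cdot)\ \text{ on }[t,u],\qquad s\le t\le u .
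\end{equation}
The next result treats Theorems 15 and 22 and Proposition 30 of~\cite{DR} together, with no use of penalty functions.

\begin{theorem}\label{thm:tc}
a) Condition~\eqref{eq:mono} implies sub time-consistency. If it holds with equalities, it implies strong time-consistency.

\smallskip\noindent
b) Both implications can be reversed if $g_u(t,v,0)$ depends neither on $t$ nor on $u$, in particular for normalized drivers.

\smallskip\noindent
c) For any family of BSDEs, strong time-consistency implies $g_t=g_u$ on $[0,t]$ for all $t\le u$.
\end{theorem}

\begin{proof}
Fix $s\le t\le u$, and let $\bar g$ equal $g_t(s,\cdot)$ on $[s,t]$ and $g_u(t,\cdot)$ on $(t,u]$. Joining the solutions on the two intervals gives
\[
\rho_{st}(-\rho_{tu}(X))=\Ev^{\bar g}_{su}(-X),\qquad\text{while}\qquad\rho_{su}(X)=\Ev^{g_u(s,\cdot)}_{su}(-X).
\]
Condition~\eqref{eq:mono} says precisely that $\bar g\le g_u(s,\cdot)$. So a) follows from Proposition~\ref{prop:formula} and b) from Theorem~\ref{thm:bsde}, each applied in both directions in the case of equality.

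In c), the driver $\bar g=g_t1_{[0,t]}+g_u1_{(t,u]}$ serves for every $s\le t$. Fix $z$ and solve the BSDEs with drivers $\bar g$ and $g_u$ and terminal value $\xi^{\bar g}_{0u}(z)$. By strong time-consistency, the continuous $Y$-components coincide on $[0,t]$. Equality of their martingale parts shows that both $Z$-components equal $z$ there. Equality of their drifts then gives $g_t(\cdot,z)=g_u(\cdot,z)$ a.e.\ on $[0,t]$.
\end{proof}

In~\cite{DR} the necessity of~\eqref{eq:mono} is stated with no condition at zero. As with Theorem~\ref{thm:main}, the condition cannot simply be omitted.

\begin{example}
Let $T=1$ and $\varphi(x)=2x^2-x^3$. The family of BSDEs with $g_u(v,z)=\varphi'(u-v)$ and the single BSVIE with $g(t,v,z)=\varphi'(v-t)$ both generate
\[
\rho_{tu}(X)=E[-X|\F_t]+\varphi(u-t).
\]
Since $\varphi(x)/x$ increases on $(0,1]$, we have $\varphi(t-s)+\varphi(u-t)\le\varphi(u-s)$, which is sub time-consistency. However, $\varphi'$ is strictly decreasing on $[2/3,1]$. Hence $g_{5/6}>g_1$ on $[0,1/6]$ and $g(1/6,\cdot)>g(0,\cdot)$ on $[5/6,1]$, so~\eqref{eq:mono} fails in both cases.
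\end{example}

\end{document}
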